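\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}

\title{Design-Optimal Conditional Density Estimation under\\ Total Variation Smoothness of Any Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a conditional density that is H\"older smooth of order $\beta$ in the response and total variation smooth of order $\gamma$ in the covariate. Li, Neykov and Balakrishnan found the $L_1$ minimax rate for $\gamma\le1$ and the least favorable covariate distribution, and left open higher-order smoothness and $L_p$ losses. We determine the $L_1$ minimax risk, up to constants, for all $\beta,\gamma>0$ and for each covariate distribution separately. It is an explicit sum over dyadic cubes, and one estimator attains it without knowing the distribution or the smoothness. We then find the $L_p$ rates for $1\le p<\infty$, both for covariate densities bounded below and in the worst case. For densities bounded below, the $L_1$ rate persists exactly when $p<1+(2+d_X/\beta)\gamma/d_Z$, where $d_X$ and $d_Z$ are the dimensions of the response and the covariate. The rates are sharp, including logarithms, except for a gap of $\log n$ at this one exponent when $\gamma$ is an integer.
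\end{abstract}

\section{Introduction}

A conditional density describes how the whole distribution of a response changes with a covariate. To estimate it one must pool observations with nearby covariates. The attainable accuracy therefore depends on how smoothly the conditional law varies, and also on where the covariates fall. This paper quantifies both effects.

We observe $n\ge6$ i.i.d.\ copies $(X_\ell,Z_\ell)$ of $(X,Z)\in[0,1]^{d_X}\times[0,1]^{d_Z}$. The law $\mu$ of $Z$, called the \emph{design}, is an arbitrary Borel probability measure. Given $Z=z$, the response has density $f_z=f(\cdot|z)$. For $1\le p<\infty$ the loss is
\[
\|\hat f-f\|_{p,\mu}^p=\iint|\hat f(x|z)-f(x|z)|^p\,dx\,\mu(dz).
\]
Let $\cF_{\beta,\gamma}(L)$ be the class of conditional densities that are $\beta$-H\"older in $x$ and $\gamma$-total variation ($\gamma$-TV) smooth in $z$; see Definition~\ref{def:class}. The minimax risk for the design $\mu$ is
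\[
R_{n,p}(\mu)=\inf_{\hat f}\sup_{f\in\cF_{\beta,\gamma}(L)}\E\|\hat f-f\|_{p,\mu}^p,
\]
where the estimators in the infimum may depend on $\mu$.

Li, Neykov and Balakrishnan \cite{LNB} treated $p=1$ and $\gamma\le1$. They proved an upper bound of order $n^{-1/(2+d_X/\beta+d_Z/\gamma)}$ for all absolutely continuous designs, a matching lower bound for designs with density bounded below, and an adaptive version of the upper bound. They asked for a theory of higher-order TV smoothness. They also asked about $p>1$, for which they expected that TV smoothness would not suffice. We address both questions, and we replace the worst-case rate by the rate of each individual design.

\subsection{Relevant Literature}

Gy\"orfi and Kohler \cite{GK} analyzed partitioning estimates under integrated TV loss, and Efromovich \cite{Ef} developed the $L_2$ minimax theory for regular designs. Oracle inequalities and rates under Hellinger and Kullback--Leibler losses are given in \cite{Sart,BFR,NP}. Tang and Yang \cite{TY} obtained rates up to logarithmic factors for smooth conditional densities, allowing low-dimensional covariates, under a family of metrics that includes TV. Kunkel, Trabs and Gneiting \cite{KTG} allow higher-order smoothness in the covariate. They measure smoothness and loss in the same Hilbert norm, and assume a design density bounded above and below.

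The closest work on unrestricted designs is that of Park, Moon and Kim \cite{PMK}. For Wasserstein losses and covariate smoothness at most one, they find the worst-case rate over all designs. They use dyadic cells chosen by occupancy, and show that rarely observed regions add a term $1/n$ to higher moments of the loss. The same term appears below. In regression, worst-case rates over all designs are classical \cite{GKKW}, and design-dependent local rates are known in one dimension \cite{Ga,SZ}. The transition from a dense to a sparse regime is familiar from density estimation over Besov classes \cite{DJKP}. We know of no earlier result that gives the minimax risk of conditional density estimation design by design, or the $L_p$ rates under TV smoothness.

\subsection{Summary of Results}

Put
\[
s=\frac{d_X}{\beta},\qquad t=\frac{d_Z}{\gamma},\qquad A=2+s,\qquad B=A+(1+s)t,\qquad p_c=1+\frac At .
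\]
Writing $h_Q$ for the side length of a cube $Q$, define
\[
\rho_{n,p}(\mu)=\sum_{Q\text{ dyadic}}h_Q^{\gamma p}\min\Big\{\mu(Q),\frac1{n h_Q^{\gamma A}}\Big\},
\qquad
r_{n,p}=\begin{cases}
n^{-p/(A+t)},&p<p_c,\\
(\log n)(\log n/n)^{1/t},&p=p_c,\\
(\log n/n)^{(p+s)/B},&p>p_c.
\end{cases}
\]
The sum runs over the dyadic subcubes of $[0,1]^{d_Z}$ of all sizes. We call $\mu$ \emph{regular} if it dominates $c_0$ times Lebesgue measure, for a fixed $c_0>0$.

\begin{theorem}[Minimax Rates]\label{thm:main}
Let $\beta,\gamma,L>0$ and $1\le p<\infty$.
\begin{enumerate}
\item[(a)] If $p<\min(A,p_c)$, and in particular if $p=1$, then for every design
\[
R_{n,p}(\mu)\asymp\rho_{n,p}(\mu),
\]
with constants that do not depend on $\mu$ or $n$.
\item[(b)] Unless $p=p_c$ and $\gamma$ is an integer,
\[
R_{n,p}(\mu)\asymp r_{n,p}\quad\text{for regular }\mu,\qquad\text{and}\qquad \sup_\mu R_{n,p}(\mu)\asymp r_{n,p}+\frac1n .
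\]
In the excluded case the upper bounds still hold, and the lower bounds hold with $r_{n,p}/\log n$ in place of $r_{n,p}$.
\end{enumerate}
\end{theorem}

This follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}. The rate of \cite{LNB} is the case $p=1$, $\gamma\le1$ of (b). The range of $p$ in (a) cannot be enlarged. A single estimator, which uses neither $\mu$ nor $p$, attains all the upper bounds. Section~\ref{sec:adapt} shows that (a) can also be attained without knowing $\beta$, $\gamma$ or $L$.

\subsection{Notation}

The partition of $[0,1]^{d_Z}$ into dyadic cubes of side $2^{-j}$ is $\cD_j$, and $Q_j(z)$ is its member containing $z$. We write $|Q|$ for volume, $2Q$ for the open concentric cube of twice the side, and $3Q$ for the closed one of three times the side. The $m$-grid is the partition of $[0,1]^{d_X}$ into cells of side $1/m$. As in \cite{LNB}, $\lfloor\alpha\rfloor$ is the largest integer strictly below $\alpha$. We set $b=2^\gamma$, so that $2^{d_Z}=b^t$, and
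\[
\theta_0=\min\Big\{\frac p{A+t},\frac{p+s}B\Big\},\qquad p_\infty=A+t+s(t-1)_+ .
\]
The first term in the minimum is the smaller one exactly when $p<p_c$, and both equal $1/t$ at $p=p_c$. Thus $r_{n,p}$ equals $n^{-\theta_0}$ up to logarithms. Also $\theta_0<1$ exactly when $p<p_\infty$. Constants in $\lesssim$ and $\asymp$ may depend on $\beta,\gamma,L,p,d_X,d_Z,c_0$ and the tuning constant $\kappa$ below, but not on $n$, $\mu$ or $f$.

\section{Upper Bound}

Let $\cH^\alpha(L)$ consist of the $\lfloor\alpha\rfloor$ times differentiable functions on a unit cube whose partial derivatives of order $\lfloor\alpha\rfloor$ satisfy $|\partial^\nu g(y)-\partial^\nu g(y')|\le L\|y-y'\|_1^{\alpha-\lfloor\alpha\rfloor}$.

\begin{definition}[TV smoothness of any order]\label{def:class}
A conditional density $f$ is \emph{$\gamma$-TV smooth} with constant $L$ if, for every measurable $\phi$ with $|\phi|\le1$, the function $z\mapsto\int\phi(x)f(x|z)\,dx$ lies in $\cH^\gamma(L)$. The class $\cF_{\beta,\gamma}(L)$ consists of those $f$ that in addition have $f_z\in\cH^\beta(L)$ for every $z$.
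\end{definition}

For $\gamma\le1$, duality turns this into $\|f_z-f_{z'}\|_1\le L\|z-z'\|_1^\gamma$, which is the condition of \cite{LNB}. For $\gamma>1$ that inequality would force $f_z$ to be constant in $z$, as they observe. Definition~\ref{def:class} asks instead that all conditional probabilities be uniformly $\gamma$-H\"older in $z$.

To exploit $\gamma>1$ we need weights that reproduce polynomials. Least squares weights can be unstable under an arbitrary design, so we make stability part of the definition. Let $D$ be the dimension of the space of polynomials in $z$ of degree at most $\lfloor\gamma\rfloor$.

\begin{definition}[Reproducible points]\label{def:rep}
Let $j\ge0$ and $M\ge1$ be integers. A point $z$ is \emph{$(j,M)$-reproducible} if there is $w\in\mathbb R^n$, vanishing at each $\ell$ with $Z_\ell\notin Q_j(z)$, such that
\[
\|w\|_1\le2D,\qquad \|w\|_\infty\le\frac2M,\qquad \sum_\ell w_\ell P(Z_\ell)=P(z)\quad\text{whenever }\deg P\le\lfloor\gamma\rfloor .
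\]
We then use the vector $w$ of least Euclidean norm.
\end{definition}

Let $\Pi_m$ be the orthogonal projection onto the functions that are polynomials of degree at most $\lfloor\beta\rfloor$ on each cell of the $m$-grid, and let $K_m$ be its kernel. Put $I=\lceil\log_2n/(\gamma A)\rceil$. For $0\le i\le I$ and $k\ge0$, put
\[
a_i=2^{-\gamma i},\quad m_i=\lceil a_i^{-1/\beta}\rceil,\quad k_i=\lceil si\rceil,\quad j_{i,k}=i+\min(k,k_i),\quad M_{i,k}=\lceil(k+1)a_i^{-A}\rceil .
\]
Given $i$ and $z$, find the largest $k$ for which $z$ is $(j_{i,k},M_{i,k})$-reproducible. Only finitely many $k$ qualify, because the weights sum to one. With the corresponding weights, set
\[
\hat f_i(x|z)=\sum_\ell w_\ell K_{m_i}(x,X_\ell),
\]
and set $\hat f_i(\cdot|z)=0$ if no $k$ qualifies. The estimator $\hat f_i$ aims at pointwise accuracy $a_i$. We combine these estimators by a form of Lepski's method \cite{LMS}. Writing $[y]_c$ for $y$ clipped to $[-c,c]$, define
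\begin{equation}\label{eq:est}
\hat f=\sum_{i=0}^I\big[\hat f_i-\hat f_{i-1}\big]_{2\kappa a_{i-1}},\qquad \hat f_{-1}=0,\quad a_{-1}=2^\gamma .
\end{equation}

\begin{theorem}[Upper Bound]\label{thm:upper}
There is $\kappa_0=\kappa_0(\beta,\gamma,L,d_X,d_Z)$ such that, for $\kappa\ge\kappa_0$, every $f\in\cF_{\beta,\gamma}(L)$ and every $1\le p<\infty$, the risk $\E\|\hat f-f\|^p_{p,\mu}$ is at most a constant times
\begin{enumerate}
\item[(i)] $\rho_{n,p}(\mu)$, for every $\mu$, if $p<p_c$;
\item[(ii)] $r_{n,p}$, for regular $\mu$;
\item[(iii)] $r_{n,p}+1/n$, for every $\mu$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The key fact is that, wherever the sample points lie in a cube, all but $DM$ of them are reproducible from the others (Lemma~\ref{lem:rep}). This removes the need for any condition on the design.
\item The weights depend only on the covariates and solve a convex quadratic program.
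\item To obtain a density, replace $\hat f(\cdot|z)$ by $(\hat f(\cdot|z)-c(z))_+$, with $c(z)$ chosen to make the integral one. By Lagrange multipliers this is a nearest density in $L_p$, so the loss grows by a factor of at most $2^p$.
\end{enumerate}

\section{Minimax Lower Bound}

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $1\le p<\infty$.
\begin{enumerate}
\item[(i)] If $p<A$, then $R_{n,p}(\mu)\gtrsim\rho_{n,p}(\mu)$ for every $\mu$.
\item[(ii)] If $\mu$ is regular, then $R_{n,p}(\mu)\gtrsim r_{n,p}$, unless $p=p_c$ and $\gamma$ is an integer. In that case $R_{n,p}(\mu)\gtrsim r_{n,p}/\log n$.
\item[(iii)] For every $n$ there is an absolutely continuous $\mu$ with $R_{n,p}(\mu)\gtrsim1/n$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Under a regular design, TV smoothness alone gives the rate $n^{-1/(A+t)}$ in the $L_p$ norm for every $p<p_c$, contrary to the expectation in \cite{LNB}. For $p\ge p_c$ the rate is strictly slower, though still polynomial. For squared loss, nothing is lost exactly when $d_Z/\gamma<2+d_X/\beta$.
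\item The formula in Theorem~\ref{thm:main}(a) fails for every $p\ge\min(A,p_c)$. If $p\ge A$, take a point mass. The problem is then ordinary H\"older density estimation, with the classical rate $n^{-p/A}$, whereas $n^{p/A}\rho_{n,p}(\mu)\to\infty$. If $p_c\le p<A$, take the uniform design. Then $\rho_{n,p}(\mu)\asymp n^{-p/(A+t)}$, which by (ii) is of smaller order than the risk.
\end{enumerate}

\begin{proof}[Proof Sketch]
We perturb the uniform density by products of a bump in $x$ and a bump in $z$. For (i), the sum $\rho_{n,p}(\mu)$ is dominated by a family of separated cubes, each of which is just too lightly populated for perturbations of height $h_Q^\gamma$ to be detected. For $p>p_c$ we use the fact that TV smoothness permits one tall, narrow bump in $x$, whose location changes from cube to cube. At $p=p_c$ about $\log n$ scales are equally hard, and for non-integer $\gamma$ they can be superposed. The full proof is in Section~\ref{sec:lowerproof}.
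\end{proof}

\section{Examples}

Theorem~\ref{thm:main}(a) reduces the minimax problem for a given design to a calculation.

\begin{proposition}[Rates for particular designs]\label{prop:ex}
Let $p<\min(A,p_c)$, so that $\theta_0=p/(A+t)$.
\begin{enumerate}
\item[(a)] Fix $\mu$, and let $F$ be the density of its absolutely continuous part. The lower and upper limits of $n^{\theta_0}R_{n,p}(\mu)$ are both comparable to $\int F^{1-\theta_0}\,dz$.
\item[(b)] If $\mu$ charges $O(2^{j\delta})$ cubes of $\cD_j$, then $R_{n,p}(\mu)\lesssim n^{-p/(A+\delta/\gamma)}$. If $\mu(Q)=O(h_Q^\delta)$, the reverse inequality holds. Here the constants depend on $\delta$ and on those in the hypotheses.
\end{enumerate}
\end{proposition}

Thus the rate of \cite{LNB} is the true rate for a fixed design if and only if that design is not singular. Part (b) covers designs on manifolds and fractals.

\section{Hyperparameter Tuning and Selection}\label{sec:adapt}

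Fix $p$ and let $G=\lceil\log n\rceil$. On one half of the sample, compute \eqref{eq:est} for all smoothness values $\beta',\gamma'\in\{1/G,2/G,\dots,G\}$ and all $\kappa\in\{1,\dots,G\}$. Clip each result to $[0,G]$. This gives candidates $g_1,\dots,g_N$ with $N=G^5$.

Let $\phi_{uv}=|g_u-g_v|^{p-1}\operatorname{sign}(g_u-g_v)$, and let $T_{uv}$ be the average over the other half of the sample of
\begin{equation}\label{eq:test}
\phi_{uv}(X_\ell,Z_\ell)-\int\phi_{uv}(x,Z_\ell)\,\frac{g_u+g_v}{2}(x|Z_\ell)\,dx .
\end{equation}
Select $\tilde f=g_{\hat v}$, where $\hat v$ minimizes $\max_uT_{uv}$. These are conditional versions of tests of Baraud \cite{Ba}. For $p=1$ the rule is close to the Yatracos-type rule \cite{Ya} used in \cite{LNB}.

\begin{theorem}[Adaptive Estimation]\label{thm:adapt}
For all $\beta,\gamma,L>0$, each bound of Theorem~\ref{thm:upper} holds for $\tilde f$ after adding $(\log n)^{p+10}n^{-\min(1,p/2)}$. In particular:
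\begin{enumerate}
\item[(a)] if $p<\min(A,p_c)$, the risk of $\tilde f$ is $\lesssim R_{n,p}(\mu)$ for every $\mu$;
\item[(b)] if $p<p_\infty$, the risk of $\tilde f$ is $\lesssim r_{n,p}$ for every $\mu$.
\end{enumerate}
\end{theorem}

\section{Proofs}

For $y\ge0$ let $\Phi_j(y)=\sum_{Q\in\cD_j}\min\{\mu(Q),y\}$, so that
\begin{equation}\label{eq:rho}
\rho_{n,p}(\mu)=\sum_{j\ge0}b^{-pj}\,\Phi_j(b^{Aj}/n).
\end{equation}
The function $\Phi_j$ is nondecreasing, and $\Phi_j(\lambda y)\le\lambda\Phi_j(y)$ for $\lambda\ge1$. Comparing a cube with its subcubes gives
\begin{equation}\label{eq:phi}
\Phi_j(y)\le\Phi_{j+k}(y)\le\Phi_j(b^{tk}y),\qquad \Phi_j(y)\le\min(1,b^{tj}y).
\end{equation}
The first level with $b^{Aj}\ge n$ contributes $b^{-pj}$ to \eqref{eq:rho}. Hence $\rho_{n,p}(\mu)\gtrsim n^{-p/A}$ for every $\mu$.

\subsection{Reproducing Weights}

Let $Z_0\sim\mu$ be independent of the sample, and let $\pi(j,M)$ be the probability that $Z_0$ is not $(j,M)$-reproducible. The next proof combines bases of maximal volume, also called barycentric spanners \cite{AK}, with a leave-one-out argument in the style of \cite{HLW}.

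\begin{lemma}\label{lem:rep}
The following bounds hold.
\begin{enumerate}
\item[(a)] $\pi(j,M)\lesssim\Phi_j(M/n)$.
\item[(b)] $\pi(j,M)\lesssim(b^{tj}M/n)^\theta$ for each $\theta\in[0,1]$. If $\mu$ is regular, this holds for each $\theta\ge0$, with a constant depending on $\theta$.
\item[(c)] If $(M_j)$ is nondecreasing on a set $J$ of levels, then
\[
\sum_{j\in J}\frac{\pi(j,M_j)}{b^{tj}M_j}\lesssim\frac1n\Big(1+\sum_{j\in J}e^{-M_j/4}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $Q\in\cD_j$. Call $\ell\in\{0,\dots,n\}$ \emph{exceptional} if $Z_\ell\in Q$ and $Z_\ell$ is not $(j,M)$-reproducible from the other $n$ points. Let $v(z)\in\mathbb R^D$ list the monomials of degree at most $\lfloor\gamma\rfloor$.

\emph{At most $DM$ indices are exceptional.} Among the vectors $v(Z_\ell)$ with $Z_\ell\in Q$, choose a basis of their span whose determinant, computed in fixed coordinates on the span, has the largest absolute value. Set it aside. By Cramer's rule, every remaining vector is a combination of this basis with coefficients in $[-1,1]$. Repeat with the remaining vectors, for $M$ rounds in all or until none remain. At most $DM$ vectors are set aside. Any other vector has $M$ representations with disjoint supports, and their average satisfies Definition~\ref{def:rep}.

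\emph{There is $q=q(d_Z,\lfloor\gamma\rfloor)\ge1$ such that no index is exceptional if each subcube of $Q$ in $\cD_{j+q}$ holds more than $M$ points.} By scaling, let $Q$ be the unit cube. Let $\Delta>0$ be the maximum of $|\det(v(y_1),\dots,v(y_D))|$ over points of its closure. By continuity, for $q$ large there are $D$ distinct subcubes such that any choice of one point from each gives a determinant of absolute value at least $\Delta/2$. By Cramer's rule, such a choice represents every $v(z)$, $z\in Q$, with coefficients in $[-2,2]$. For a given $\ell$, average over $M$ disjoint choices that avoid $\ell$.

Let $\varphi_Q$ be the probability that some subcube of $Q$ in $\cD_{j+q}$ holds at most $M$ of the $n+1$ points. By exchangeability, the probability that $0$ is exceptional is the expected number of exceptional indices divided by $n+1$. It is also at most $\mu(Q)$. Therefore
\begin{equation}\label{eq:pi}
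\pi(j,M)\le\sum_{Q\in\cD_j}\min\{\mu(Q),DM\varphi_Q/n\}.
\end{equation}
This gives (a), and with \eqref{eq:phi} it gives (b) for $\theta\le1$.

Let $\mu_*(Q)$ be the least mass of a subcube of $Q$ in $\cD_{j+q}$. Chernoff's bound gives
\begin{equation}\label{eq:chern}
\varphi_Q\le2^{qd_Z}e^{-n\mu_*(Q)/8}\qquad\text{if }n\mu_*(Q)\ge2M .
\end{equation}
For regular $\mu$ and $y=b^{tj}M/n$ we have $n\mu_*(Q)\ge cM/y$ for a constant $c>0$. If $y\le c/2$, then $\pi(j,M)\lesssim ye^{-c/(8y)}\lesssim y^\theta$. Otherwise $\pi(j,M)\le1\lesssim y^\theta$. This completes (b).

For (c), by \eqref{eq:pi} it suffices to bound the sum of $|Q|\min\{n\mu(Q)/M_j,\varphi_Q\}$ over $j\in J$ and $Q\in\cD_j$. There are three kinds of cubes.
\begin{itemize}
\item $n\mu(Q)<2M_j$. Each such cube lies in a maximal one, say $Q_0\in\cD_{j_0}$. The cubes inside $Q_0$ contribute at most $\sum_{j\ge j_0}2^{-jd_Z}n\mu(Q_0)/M_{j_0}\le4|Q_0|$. The maximal cubes are disjoint, so the total is at most $4$.
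\item $n\mu_*(Q)<2M_j\le n\mu(Q)$. Let $Q'$ be a subcube of mass $\mu_*(Q)$. Since $(M_j)$ is nondecreasing, $Q'$ contains no cube of this second kind. So each point lies in $Q'$ for at most $q$ such cubes $Q$. The total is at most $\sum|Q|=2^{qd_Z}\sum|Q'|\le q2^{qd_Z}$.
\item $n\mu_*(Q)\ge2M_j$. By \eqref{eq:chern}, the total is at most $2^{qd_Z}\sum_je^{-M_j/4}$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

For later use, we note that the proof relies on the tuning only through the polynomial degrees, the monotonicity of the tuning sequences, and the relations
\begin{equation}\label{eq:tuning}
a_i\asymp b^{-i},\qquad m_i\asymp b^{i/\beta},\qquad k_i=si+O(1),\qquad M_{i,k}\asymp(k+1)b^{Ai},\qquad b^{AI}\asymp n .
\end{equation}

The kernel $K_m(x,x')$ is $O(m^{d_X})$, and vanishes unless $x$ and $x'$ share a cell. Hence $\Pi_m$ is bounded on $L_1$ and $L_\infty$ uniformly in $m$, and $\|\Pi_mg\|_\infty\lesssim m^{d_X}\|g\|_1$. Since $\Pi_m$ reproduces polynomials, Taylor's theorem gives $\|\Pi_mf_z-f_z\|_\infty\lesssim m^{-\beta}$. Taking $m=1$ shows that $\|f\|_\infty\lesssim1$. We take $\kappa_0\ge\max(1,\|f\|_\infty)$ for all $f$ in the class.

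\paragraph{Step 1: accuracy of $\hat f_i$.}
Condition on $Z_0=z$ and $Z_1,\dots,Z_n$, and suppose that $\hat f_i(\cdot|z)$ uses the index $k$. With $m=m_i$,
\[
\hat f_i(x|z)-f(x|z)=(\Pi_mf_z-f_z)(x)+\Pi_m e(x)+\sum_\ell w_\ell\{K_m(x,X_\ell)-\Pi_mf_{Z_\ell}(x)\},
\]
where $e=\sum_\ell w_\ell f_{Z_\ell}-f_z$. The first term is at most $\kappa a_i/3$ in absolute value when $\kappa_0$ is large.

For the second term, let $|\phi|\le1$. On $Q_{j_{i,k}}(z)$, the function $z'\mapsto\int\phi f_{z'}$ is within $O(b^{-j_{i,k}})$ of a Taylor polynomial. The weights reproduce that polynomial and have $\|w\|_1\le2D$. Taking the supremum over $\phi$ gives $\|e\|_1\lesssim b^{-j_{i,k}}$. If $k<k_i$, Markov's inequality shows that $\{x:|\Pi_me(x)|>\kappa a_i/3\}$ has Lebesgue measure $O(b^{-k})$. If $k\ge k_i$, then $\|\Pi_me\|_\infty\lesssim b^{si}b^{-i-k_i}\lesssim a_i$, so this set is empty when $\kappa_0$ is large.

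The third term is a sum of independent centered variables. Both the largest summand and the total variance are
\[
\lesssim m^{d_X}/M_{i,k}\lesssim a_i^2/(k+1),
\]
where for the variance we use $\|f\|_\infty\lesssim1$ and $\|w\|_2^2\le4D/M_{i,k}$. By Bernstein's inequality, this term exceeds $\kappa a_i/3$ in absolute value with probability at most $2e^{-c\kappa(k+1)}$. This is at most $2b^{-k}$ when $\kappa_0$ is large.

Write $\pi_{i,k}=\pi(j_{i,k},M_{i,k})$. The index $k$ is used only if $k+1$ fails to qualify, and no index is used only if $0$ fails. So, for an independent $U$ uniform on $[0,1]^{d_X}$,
\begin{equation}\label{eq:weak}
\mathbb P\big(|\hat f_i-f|(U|Z_0)>\kappa a_i\big)\lesssim\sum_{k\ge0}b^{-k}\pi_{i,k}.
\end{equation}

\paragraph{Step 2: combining the estimators.}
At a point $(x,z)$, let $i^*$ be the first $i\ge0$ with $|\hat f_i-f|>\kappa a_i$, or $I+1$ if there is none. We also have $|\hat f_{-1}-f|\le\kappa a_{-1}$. Hence the terms of \eqref{eq:est} with $i<i^*$ are not clipped, and they sum to $\hat f_{i^*-1}$. The other terms total $O(b^{-i^*})$. So $|\hat f-f|\lesssim b^{-i^*}$, and \eqref{eq:weak} gives
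\[
\E\|\hat f-f\|_{p,\mu}^p\lesssim n^{-p/A}+\Sigma,\qquad \Sigma=\sum_{i=0}^I\sum_{k\ge0}b^{-pi-k}\pi_{i,k}.
\]
The term $n^{-p/A}$ is bounded by a constant times each of $\rho_{n,p}(\mu)$ and $r_{n,p}$. It remains to bound $\Sigma$.

\paragraph{Step 3: proof of (i).}
Let $l=l(k)=\lceil tk/(A+t)\rceil$. Then $l\le k$ and $t(k-l)\le Al$. By Lemma~\ref{lem:rep}(a) and \eqref{eq:phi},
\[
\pi_{i,k}\lesssim(k+1)\,\Phi_{i+k}(b^{Ai}/n)\le(k+1)\,\Phi_{i+l}(b^{A(i+l)}/n).
\]
Summing over $i$ and using \eqref{eq:rho}, we get $\Sigma\lesssim\rho_{n,p}(\mu)\sum_k(k+1)b^{-k+pl(k)}$. The series converges when $pt<A+t$, that is, when $p<p_c$.

\paragraph{Step 4: proof of (ii), and of (iii) for $p<p_\infty$.}
Let
\[
y_{i,k}=\frac{b^{tj_{i,k}}M_{i,k}}n\asymp\frac{k+1}n\,b^{(A+t)i+t\min(k,k_i)} .
\]
In both cases, Lemma~\ref{lem:rep}(b) gives $\pi_{i,k}\lesssim y_{i,k}^\theta$ for all $\theta\in[0,\theta_1]$, with some $\theta_1>\theta_0$.

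Suppose $p\le p_c$, so that $\theta_0=p/(A+t)$. Put $u_k=(k+1)b^{t\min(k,k_I)}/n$. Using $\theta=0$ and $\theta=\theta_1$,
\[
\sum_ib^{-pi}\pi_{i,k}\lesssim\sum_{i\in\mathbb Z}b^{-pi}\min\{1,(u_kb^{(A+t)i})^{\theta_1}\}\lesssim u_k^{\theta_0}.
\]
Thus $\Sigma\lesssim n^{-\theta_0}\sum_k(k+1)^{\theta_0}b^{-k+t\theta_0\min(k,k_I)}$. For $p<p_c$ we have $t\theta_0<1$, and the series is $O(1)$. For $p=p_c$ we have $t\theta_0=1$, and it is $O((\log n)^{1+1/t})$ because $k_I\lesssim\log n$.

Suppose $p>p_c$, so that $\theta_0=(p+s)/B>1/t$. For a fixed $\theta\in(1/t,\theta_1]$, the sum $\sum_kb^{-k}y_{i,k}^\theta$ is at most a constant times its term at $k=k_i$. With $v_i=b^{Bi}\log n/n$, this gives
\[
\sum_kb^{-pi-k}\pi_{i,k}\lesssim b^{-(p+s)i}v_i^\theta=r_{n,p}\,v_i^{\theta-\theta_0}.
\]
Take $\theta=\theta_1$ when $v_i\le1$, and a fixed $\theta\in(1/t,\theta_0)$ when $v_i>1$. The two resulting geometric series give $\Sigma\lesssim r_{n,p}$.

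\paragraph{Step 5: proof of (iii) for $p\ge p_\infty$.}
Write
\[
\Sigma=\sum_{i,k}W_{i,k}\,\frac{\pi_{i,k}}{ny_{i,k}},\qquad W_{i,k}=b^{-pi-k}ny_{i,k}\asymp(k+1)b^{(A+t-p)i-k+t\min(k,k_i)} .
\]
Let $i$ vary while either $k$ or $l=k-k_i$ is held fixed. Along such a sequence $j_{i,k}$ is strictly increasing, and $M_{i,k}$ is nondecreasing and $\gtrsim b^{Ai}$. By Lemma~\ref{lem:rep}(c), the ratios $\pi_{i,k}/(ny_{i,k})$ therefore sum to $O(1/n)$ along it.

If $t<1$, then $p\ge A+t$ and $W_{i,k}\lesssim(k+1)b^{-(1-t)k}$. Summing first over $i$ and then over $k$ gives $\Sigma\lesssim1/n$.

If $t\ge1$, then with $l_\pm=\max(\pm l,0)$,
\[
W_{i,k_i+l}\lesssim(i+1)(l_++1)\,b^{-(p-p_\infty)i-l_+-(t-1)l_-},\qquad l\ge-k_i .
\]
For $p>p_\infty$ these weights have a bounded sum over all $i$ and $l$, so $\Sigma\lesssim1/n$. For $p=p_\infty$, use $i+1\lesssim\log n$, sum over $i$, and then sum over $l\ge-k_I$. This gives $\Sigma\lesssim\log n/n$ if $t>1$, and $\Sigma\lesssim(\log n)^2/n$ if $t=1$. In each case the bound equals $r_{n,p}$, since $p_\infty=B-s$, which exceeds $p_c$ when $t>1$ and equals $p_c$ when $t=1$. \qed

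\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:lowerproof}

All parts follow from one combination of the methods of Assouad and Fano \cite[Chapter 2]{Ts}. A \emph{block} is a triple $(Q,m,\cV)$, where $Q$ is a dyadic cube and $\cV$ is a nonempty set of open cells of the $m$-grid. Its \emph{region} is $(\bigcup\cV)\times2Q$.

\begin{lemma}\label{lem:blocks}
Suppose that a finite family of blocks satisfies the following, for a constant $C_0$.
\begin{enumerate}
\item[(1)] The regions are pairwise disjoint.
\item[(2)] For each $Q$, the sum of $m^{-\beta-d_X}$ over the blocks with cube $Q$ is at most $C_0h_Q^\gamma$.
\item[(3)] Each block has $n\mu(2Q)m^{-\beta A}\le C_0\log(2|\cV|)$.
\item[(4)] Either distinct cubes of the family have disjoint doubles $2Q$, or $\gamma$ is not an integer.
\end{enumerate}
Then $R_{n,p}(\mu)\gtrsim\sum_{\mathrm{blocks}}m^{-\beta p-d_X}\mu(Q)$, with a constant that also depends on $C_0$.
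\end{lemma}

\begin{proof}
Fix a nonzero smooth $\eta$ with compact support in $(0,1)^{d_X}$ and $\int\eta=0$. Fix a smooth $\chi$, with values in $[0,1]$ and compact support in $(-\frac12,\frac32)^{d_Z}$, that equals one on $[0,1]^{d_Z}$. Let $\eta_V$ and $\chi_Q$ be the copies translated and dilated to a cell $V$ and a cube $Q$. For each block choose a sign $\sigma$ and a cell $V\in\cV$. With a small constant $\epsilon>0$, set
\[
f(x|z)=1+\epsilon\sum_{\mathrm{blocks}}\sigma m^{-\beta}\eta_V(x)\chi_Q(z).
\]
Each $f_z$ integrates to one, and is at least $1/2$ by (1).

We check that $f\in\cF_{\beta,\gamma}(L)$ for small $\epsilon$. The H\"older seminorm of a sum of disjointly supported functions is at most twice the largest of their seminorms. By (1) and scaling, $f_z\in\cH^\beta(O(\epsilon))$. For $|\phi|\le1$ we have $\int\phi f_z=\int\phi+\epsilon\sum_Qc_Q\chi_Q(z)$, where $|c_Q|\lesssim h_Q^\gamma$ by (2). If the doubles are disjoint, the same argument puts this function in $\cH^\gamma(O(\epsilon))$. Otherwise $\alpha=\gamma-\lfloor\gamma\rfloor$ lies in $(0,1)$. The doubles of a given level have bounded overlap, so each derivative of order $\lfloor\gamma\rfloor$ of $\sum_Qc_Q\chi_Q$ changes between $z$ and $z'$ by
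\[
\lesssim\sum_{j\ge0}2^{-j\alpha}\min(1,2^j\|z-z'\|_1)\lesssim\|z-z'\|_1^\alpha .
\]

Now make all choices independently and uniformly at random. Fix a block and condition on the choices in the other blocks. There remain $2|\cV|$ hypotheses. Bounding Kullback--Leibler divergence by $\chi^2$ divergence, any two of their $n$-sample laws have divergence
\[
\lesssim\epsilon^2n\mu(2Q)m^{-2\beta-d_X}.
\]
Since $2\beta+d_X=\beta A$, condition (3) makes this at most $\frac18\log(2|\cV|)$ for small $\epsilon$. Every test then has average error probability at least $1/3$, by Pinsker's inequality if $|\cV|=1$ and by Fano's inequality otherwise.

On the region of the block, any two hypotheses are at loss $\gtrsim m^{-\beta p-d_X}\mu(Q)$ from each other. Testing by the nearest hypothesis shows that every estimator has Bayes risk of at least this order on that region. Summing over the disjoint regions proves the lemma.
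\end{proof}

Take $m=\lceil h_Q^{-\gamma/\beta}\rceil$ and make each cell of the $m$-grid a separate block. The lemma then shows that, for any finite family of cubes with disjoint doubles,
\begin{equation}\label{eq:dense}
n\mu(2Q)h_Q^{\gamma A}\lesssim1\ \text{ for all }Q\quad\Longrightarrow\quad R_{n,p}(\mu)\gtrsim\sum_Qh_Q^{\gamma p}\mu(Q).
\end{equation}

\paragraph{Proof of (i).}
Call $Q$ \emph{heavy} if $n\mu(Q)h_Q^{\gamma A}\ge1$. This stopping rule is of the type used by Birman and Solomyak \cite{BS}. The unit cube is heavy, the parent of a heavy cube is heavy, and there are finitely many heavy cubes. Put $\psi(Q)=h_Q^{-\gamma(A-p)}/n$.

A heavy cube contributes $\psi(Q)$ to $\rho_{n,p}(\mu)$. Every other cube lies in a maximal non-heavy cube $Q$. The subcubes of such a $Q$ together contribute $\lesssim h_Q^{\gamma p}\mu(Q)\le\psi(Q)$, which is comparable to the value of $\psi$ at the heavy parent of $Q$. Hence
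\[
\rho_{n,p}(\mu)\lesssim\sum_{Q\text{ heavy}}\psi(Q).
\]

Call a heavy cube $Q$ \emph{terminal} if $3Q$ contains no smaller heavy cube. Starting from any heavy $Q$, move repeatedly to a smaller heavy cube inside the triple of the current one. The process ends at a terminal cube $Q'$ with $h_{Q'}\le h_Q$, whose center is within $3h_Q$ of the center of $Q$ in the supremum norm. A given $Q'$ is thus reached from a bounded number of cubes of each size. Because $p<A$, the function $\psi$ decreases geometrically with the side length. Therefore
\[
\rho_{n,p}(\mu)\lesssim\sum_{Q\text{ terminal}}\psi(Q)\le\sum_{Q\text{ terminal}}h_Q^{\gamma p}\mu(Q).
\]

If $Q$ is terminal, then $2Q\cap[0,1]^{d_Z}$ is covered by at most $4^{d_Z}$ dyadic cubes of half the side that lie in $3Q$. None of them is heavy, so $n\mu(2Q)h_Q^{\gamma A}\lesssim1$.

Terminal cubes of different sizes have disjoint doubles. Indeed, if $h_{Q'}\le h_Q/2$ and the doubles meet, then the center of $Q'$ is interior to $3Q$. Being dyadic, $Q'$ then lies in $3Q$, which contradicts the terminality of $Q$. Distinct cubes of equal size have disjoint doubles if their integer coordinates, in units of the side length, agree modulo two. One of the $2^{d_Z}$ parity classes carries at least a fraction $2^{-d_Z}$ of the last sum. Applying \eqref{eq:dense} to that class proves (i).

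\paragraph{Proof of (ii).}
For $j\ge1$, the $2^{(j-1)d_Z}$ cubes of $\cD_j$ with even integer coordinates have disjoint doubles. At least half of them therefore satisfy $\mu(2Q)\le2^{d_Z+1}b^{-tj}$. Let $\cG_j$ be the family of those that do. By regularity, $\sum_{Q\in\cG_j}\mu(Q)\gtrsim1$.

If $p<p_c$, choose $j\ge1$ with $b^{(A+t)j}\asymp n$. Applying \eqref{eq:dense} to $\cG_j$ gives $R_{n,p}(\mu)\gtrsim n^{-p/(A+t)}$.

If $p\ge p_c$, let $\epsilon_n=\log n/n$, $a=\epsilon_n^{1/B}$ and $m=\lceil a^{-1/\beta}\rceil$, and choose $j\ge1$ with $b^{-j}\asymp a^{1+s}$. Give each $Q\in\cG_j$ a single block, containing all cells of the $m$-grid. Condition (2) holds because $m^{-\beta-d_X}\asymp a^{1+s}$. Condition (3) holds because
\[
nb^{-tj}a^A\asymp na^B=\log n\lesssim\log(2m^{d_X}).
\]
Lemma~\ref{lem:blocks} gives $R_{n,p}(\mu)\gtrsim a^{p+s}=\epsilon_n^{(p+s)/B}$. This is $r_{n,p}$ for $p>p_c$, and $r_{n,p}/\log n$ for $p=p_c$.

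It remains to gain a factor $\log n$ when $p=p_c$ and $\gamma$ is not an integer. By the bound just proved, we may assume that $n$ is large. Put $\tau_0=1/(A+t)$ and $\tau_1=(1+s)/B$, so that $\tau_0<\tau_1$. Consider the levels $j$ with $b^{-j}=\epsilon_n^\tau$ for some $\tau\in[(\tau_0+\tau_1)/2,\tau_1]$. Their number is $\asymp\log n$. For each of them define
\[
\alpha_j=(b^{tj}\epsilon_n)^{1/A},\qquad u_j=b^{-j}/\alpha_j=\epsilon_n^{((A+t)\tau-1)/A},\qquad m_j=\lceil\alpha_j^{-1/\beta}\rceil .
\]
The range of $\tau$ ensures that $\alpha_j^s\le u_j\le n^{-c}$ for a constant $c>0$.

Cut $[0,1]^{d_X}$ into equal slabs, one for each level. The slab of level $j$ contains $\asymp\alpha_j^{-s}/\log n$ cells of the $m_j$-grid. From these cells form $\lceil u_j\alpha_j^{-s}\rceil$ disjoint groups, each of size $\gtrsim1/(u_j\log n)\ge n^{c/2}$. Make a block from each group and each $Q\in\cG_j$. The regions are disjoint. Condition (2) holds because $u_j\alpha_j^{-s}\alpha_j^{1+s}=b^{-j}$, and condition (3) holds because $nb^{-tj}\alpha_j^A=\log n$. Since $p-1=A/t$, level $j$ contributes
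\[
\gtrsim u_j\alpha_j^{p}=b^{-j}\alpha_j^{A/t}=\epsilon_n^{1/t}
\]
to the bound in Lemma~\ref{lem:blocks}. Summing over the levels proves (ii).

\paragraph{Proof of (iii).}
Spread mass $1/n$ uniformly on $Q=[0,\frac12)^{d_Z}$ and the remaining mass uniformly on $[\frac34,1]^{d_Z}$. Apply \eqref{eq:dense} to the single cube $Q$. \qed

\subsection{Proof of Proposition~\ref{prop:ex}}

By Theorem~\ref{thm:main}(a), it suffices to evaluate \eqref{eq:rho}.

(a) Let $F_j(z)=b^{tj}\mu(Q_j(z))$. By martingale convergence, $F_j\to F$ almost everywhere for Lebesgue measure. Choosing $j_n$ with $b^{(A+t)j_n}\asymp n$, we have
\[
n^{\theta_0}\rho_{n,p}(\mu)\asymp\sum_{l\ge-j_n}b^{-pl}\int\min\{F_{j_n+l},b^{(A+t)l}\}\,dz .
\]
The $l$th term is at most $b^{-pl}\min\{1,b^{(A+t)l}\}$, which is summable over $\mathbb Z$. By dominated convergence, the right side tends to
\[
\int\sum_{l\in\mathbb Z}b^{-pl}\min\{F,b^{(A+t)l}\}\,dz\asymp\int F^{1-\theta_0}\,dz .
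\]

(b) The first hypothesis gives $\Phi_j(y)\lesssim\min(1,2^{j\delta}y)$. The second gives $\min\{\mu(Q),y\}\gtrsim\mu(Q)\min(1,2^{j\delta}y)$ for $Q\in\cD_j$, and hence the reverse bound. Substitute in \eqref{eq:rho} and sum the geometric series. \qed

\subsection{Proof of Theorem~\ref{thm:adapt}}

We may assume that $G\ge\max(\beta,\gamma,\|f\|_\infty)$ and that $G$ exceeds the constant $\kappa_0$ below, since for bounded $n$ the loss is bounded.

Let $\beta'$ and $\gamma'$ be the smallest grid values that are at least $\beta$ and $\gamma$. The grid contains the integers $1,\dots,G$, so the polynomial degrees are unchanged. The two errors are at most $1/G$, and $I\lesssim\log n$. Hence the tuning built from $(\beta',\gamma')$ and half the sample satisfies \eqref{eq:tuning} for the true $(\beta,\gamma)$, with constants independent of $n$. The proof of Theorem~\ref{thm:upper} therefore applies, with a threshold $\kappa_0$ independent of $n$. Clipping does not increase the loss. So the candidate with parameters $(\beta',\gamma',\lceil\kappa_0\rceil)$ satisfies all three bounds of that theorem.

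Condition on the first half of the sample. Write $\Delta_{uv}=\|g_u-g_v\|_{p,\mu}$ and $e_u=\|g_u-f\|_{p,\mu}^p$, and let $o$ be an index minimizing $e_u$. By H\"older's and Young's inequalities,
\[
\E T_{uv}=\tfrac12\Delta_{uv}^p+\iint\phi_{uv}(f-g_u)\,dx\,d\mu\ge\tfrac14\Delta_{uv}^p-Ce_u .
\]
Let $\Xi=\max_{u,v}(|T_{uv}-\E T_{uv}|-\frac18\Delta_{uv}^p)_+$. Then $T_{ov}\ge\frac18\Delta_{ov}^p-Ce_o-\Xi$ for all $v$. Since $T_{uv}=-T_{vu}$,
\[
\tfrac18\Delta_{o\hat v}^p-Ce_o-\Xi\le T_{o\hat v}\le\max_uT_{u\hat v}\le\max_uT_{uo}\le Ce_o+\Xi .
\]
Thus $e_{\hat v}\lesssim e_o+\Xi$.

To bound $\Xi$, note that \eqref{eq:test} has second moment at most $4G^2\iint\phi_{uv}^2\,dx\,d\mu$. The integral is at most $G^{p-2}\Delta_{uv}^p$ for $p\ge2$. By Jensen's inequality it is at most $\Delta_{uv}^{2p-2}$ for $p<2$. A centered variable $\xi$ of variance $\sigma^2$ satisfies $\E(|\xi|-y)_+\le\min\{\sigma,\sigma^2/(4y)\}$. For $p\ge2$, each term of $\Xi$ therefore has mean $\lesssim G^p/n$. For $p<2$, use the first bound in the minimum when $\Delta_{uv}\le G/\sqrt n$ and the second otherwise; the mean is $\lesssim G^pn^{-p/2}$. There are $G^{10}$ terms, so
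\[
\E\,\Xi\lesssim G^{p+10}n^{-\min(1,p/2)} .
\]
Taking expectations over the first half proves the first claim.

For (a), the extra term is negligible because $\rho_{n,p}(\mu)\gtrsim n^{-p/A}$ and $p/A<\min(1,p/2)$; now apply Theorem~\ref{thm:lower}(i). For (b), both it and $1/n$ are negligible because $r_{n,p}\ge n^{-\theta_0}$ and $\theta_0<\min(1,p/2)$. \qed

\section{Discussion}

For the $L_1$ loss, the minimax risk under TV smoothness is now known up to constants for every order of smoothness and every design, and adaptation to all of these costs only a constant factor. For $L_p$ losses we have found the rates for regular designs and in the worst case.

Three questions remain. First, when $\gamma$ is an integer and $p=p_c$, our bounds differ by a factor $\log n$. The superposition of scales in the lower bound is unavailable there, and we do not know which bound is correct. Second, for $p\ge\min(A,p_c)$ the quantity $\rho_{n,p}(\mu)$ no longer describes every design, and we have no replacement for it. Third, for $p\ge p_\infty$ our adaptive estimator is only shown to attain the worst-case rate up to logarithmic factors.

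\begin{thebibliography}{99}
\bibitem{LNB} M. Li, M. Neykov and S. Balakrishnan. Minimax optimal conditional density estimation under total variation smoothness. \emph{Electron. J. Statist.} 16:3937--3972, 2022. arXiv:2103.07095.
\bibitem{GK} L. Gy\"orfi and M. Kohler. Nonparametric estimation of conditional distributions. \emph{IEEE Trans. Inform. Theory} 53:1872--1879, 2007.
\bibitem{Ef} S. Efromovich. Conditional density estimation in a regression setting. \emph{Ann. Statist.} 35:2504--2535, 2007.
\bibitem{Sart} M. Sart. Estimating the conditional density by histogram type estimators and model selection. \emph{ESAIM Probab. Stat.} 21, 2017.
\bibitem{BFR} B. Bilodeau, D. J. Foster and D. M. Roy. Minimax rates for conditional density estimation via empirical entropy. \emph{Ann. Statist.} 51, 2023.
\bibitem{NP} A. Norets and M. Stenborg Petterson. Adaptive Bayesian estimation of conditional densities based on orthogonal polynomials. arXiv:2610.39177, 2026.
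\bibitem{TY} R. Tang and Y. Yang. Minimax optimal rates for regression on manifolds and distributions. arXiv:2506.07504, 2025.
\bibitem{KTG} L. Kunkel, M. Trabs and T. Gneiting. Minimax theory for distributional regression under a general class of multivariate scoring rules. arXiv:2612.00385, 2026.
\bibitem{PMK} S. Park, K.-S. Moon and H. Kim. Minimax rates for conditional generative learning under Wasserstein loss. arXiv:2610.35490, 2026.
\bibitem{GKKW} L. Gy\"orfi, M. Kohler, A. Krzy\.zak and H. Walk. \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer, 2002.
\bibitem{Ga} S. Ga\"iffas. Uniform estimation of a signal based on inhomogeneous data. \emph{Statist. Sinica} 19, 2009.
\bibitem{SZ} J. Schmidt-Hieber and P. Zamolodtchikov. Local convergence rates of the nonparametric least squares estimator with applications to transfer learning. \emph{Bernoulli} 30, 2024.
\bibitem{DJKP} D. L. Donoho, I. M. Johnstone, G. Kerkyacharian and D. Picard. Density estimation by wavelet thresholding. \emph{Ann. Statist.} 24:508--539, 1996.
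\bibitem{LMS} O. V. Lepski, E. Mammen and V. G. Spokoiny. Optimal spatial adaptation to inhomogeneous smoothness: an approach based on kernel estimates with variable bandwidth selectors. \emph{Ann. Statist.} 25:929--947, 1997.
\bibitem{Ba} Y. Baraud. Tests and estimation strategies associated to some loss functions. \emph{Probab. Theory Related Fields} 180:799--846, 2021.
\bibitem{Ya} Y. G. Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.} 13:768--774, 1985.
\bibitem{AK} B. Awerbuch and R. Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. System Sci.} 74:97--114, 2008.
\bibitem{HLW} D. Haussler, N. Littlestone and M. K. Warmuth. Predicting $\{0,1\}$-functions on randomly drawn points. \emph{Inform. and Comput.} 115:248--292, 1994.
\bibitem{Ts} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
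\bibitem{BS} M. Sh. Birman and M. Z. Solomyak. Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. \emph{Mat. Sb.} 73:331--355, 1967.
\end{thebibliography}

\end{document}
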